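# A cascade of crossovers between square and hexagonal Faraday patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossover from subharmonic squares to harmonic hexagons in a shallow vibrated layer can recur arbitrarily often. We prove from the linearized Navier–Stokes equations that a sufficiently thin layer has infinitely many bicritical frequencies, both for a sinusoidal drive and for a train of short pulses. For the pulsed drive an asymptotic expansion gives the quadratic and cubic coefficients in closed form, without adjustable parameters. The Lyapunov functional selects squares on the subharmonic side of each bicritical point and hexagons on the harmonic side, with a stable mixed phase in between. For any given liquid, the number of these crossovers grows without bound as the layer is thinned and the pulses are shortened.

---

A liquid layer on a vertically shaken plate develops standing waves once the drive exceeds a threshold [1]. Usually their period is twice that of the drive (subharmonic response), but in a shallow layer a synchronous (harmonic) response can come first. Kumar [2] found numerically a series of bicritical points separating the two. Cerda and Tirapegui [3] identified a Rayleigh–Taylor mechanism acting during part of each cycle and treated an approximate Mathieu equation by the WKB method, an approach later extended to other waveforms [4]. Wagner, Müller and Knorr [5] crossed the first bicritical point experimentally. They saw subharmonic squares, harmonic hexagons, and superlattices connecting them. Their later study [6] added a transition from harmonic hexagons to harmonic squares and interpreted the data by Landau equations based on symmetry. Observed patterns have also been obtained in simulations of an inertial lubrication model [7]. Landau coefficients have been computed numerically from the hydrodynamic equations [8,9], and for impulsive forcing of a deep, weakly damped layer [10]. We know of no analytic derivation of the crossover, and of no prediction for the patterns at the higher bicritical points.

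This article provides both, in a limit of slow driving. The linear result is a theorem. The nonlinear coefficients come from the usual weakly nonlinear expansion, evaluated asymptotically; we give the orders of the neglected terms but do not bound them rigorously. The analysis of the resulting amplitude equations is exact.

We consider a laterally infinite layer of depth $h$, density $\rho$, kinematic viscosity $\nu$ and surface tension $\sigma$. The effective gravity is $g+a_0f(\Omega t)$, where

$$f(\tau)=-1+d^{-1}p(\tau/d)\quad (0\le\tau\le2\pi d),\qquad f=-1\quad(2\pi d\le\tau\le 2\pi).\tag{1}$$

The pulse $p(v)\ge0$ has mean 1 on $[0,2\pi]$, so $f$ has mean zero. The *sinusoid* corresponds to $d=1$ and $p=1-\cos v$. The *pulsed drive* has a small duty ratio $d$ and a smooth $p$ consisting of a plateau and two flanks. The flanks have a fixed shape, with nonzero slope except at their ends. They occupy a small fraction $w$ of the pulse and leave zero quadratically, $p\simeq p_2v^2$. In either case only the amplitude and the frequency are varied. We measure heights in $h$ and times in $h^2/\nu$, and introduce

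$$G=\frac{gh^{5/2}}{\nu\sqrt{\sigma d/\rho}},\quad B=\frac{\rho gh^2}{\sigma},\quad a=\frac{Ga_0}{g},\quad \eta=\frac{\Omega h^2}{\nu d},\quad x=\frac{G\sigma k^2}{\rho g}.\tag{2}$$

Here $k$ is the wavenumber, and $K^2=(kh)^2=xB/G$.

Let $\zeta$ be the elevation of a plane wave and $\psi(z)$ its vertical velocity, with $\psi(0)=\psi'(0)=0$. Kinetic energy and dissipation define a norm and the Stokes operator $\mathsf A$:

$$\|\psi\|^2=\int_0^1(\psi'^2+K^2\psi^2)\,dz,\qquad \langle\psi,\mathsf A\psi\rangle=\int_0^1[(\psi''+K^2\psi)^2+4K^2\psi'^2]\,dz .$$

The operator $\mathsf A$ is self-adjoint, has a compact resolvent and depends analytically on $K^2$. By Korn's inequality it has a positive lower bound independent of $K$. Writing $\psi(1)=\langle e,\psi\rangle$, the linearized Navier–Stokes equations [11] become

$$\dot\zeta=\langle e,\psi\rangle,\qquad \dot\psi=-\mathsf A\psi-P\zeta e,\qquad P=x\,[d(G+x-a)+a\,p(\eta t)],\tag{3}$$

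with $p=0$ during the pause between pulses. The vertical vorticity decouples and decays.

The linear stability of the flat surface is described by the following statement. *For almost every $G\in(0,3]$, take the sinusoid with $B$ small enough, or the pulsed drive with $w$, and then $d$ and $B$, small enough. There are constants $c,\Phi_*>0$ and $\theta_0$ such that, throughout $\eta\le c\sqrt d$, bicritical points occur at*

$$\frac1{\eta_n}=\frac{(n+\frac12)\pi-\theta_0}{\Phi_*}+O(1/n).\tag{4}$$

*Between $\eta_{n-1}$ and $\eta_n$, apart from margins of relative width $O(1/n)$, the onset is harmonic for even $n$ and subharmonic for odd $n$. The constant $c$ and the error bounds are uniform in $d$ and $B$.*

The proof starts from the spectrum at frozen $P$. For $K=0$ the eigenvalues $s$ solve $F(s)=-P$, where

$$F(s)=\frac{s^2}{1-\tanh\sqrt s/\sqrt s}=3s+s^2\Big[1+2\sum_j\frac1{s+m_j}\Big].$$

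The $\sqrt{m_j}$ are the positive roots of $\tan z=z$, so $m_1\simeq20.19$ and $\sum1/m_j=1/10$. On $(-m_1,\infty)$ the function $F$ is convex. Its minimum $-P_c$ lies at $s<-1.2$, because $F'(-1.2)>0$. For $P<P_c$ this interval contains two roots. The larger one, $r(P)$, is decreasing, concave and at most $-P/3$.

For a nonreal root $s=r+i\omega$, put $\Sigma_l=\sum_j m_j^l|s+m_j|^{-2}$. The imaginary and real parts of $F/s=-P/s$ give

$$P=|s|^2(1+2\Sigma_1),\qquad -2r=\frac{3+2|s|^2\Sigma_0}{1+2\Sigma_1}\le\max(3,P/m_1).\tag{5}$$

Hence no root crosses $\mathrm{Re}\,s=-m_1$ while $P<2m_1^2$, and exactly two lie to the right of this line, as at $P=0$. For the member of this pair with $\omega>0$,

$$\mathrm{Re}\,F'=4\omega^2\sum_j m_j^2|s+m_j|^{-4}>0,\qquad \mathrm{Im}\,F'\ge2\omega .$$

Thus $r$ keeps decreasing beyond $P_c$ while $\omega$ increases, and $1.2<|r|\le1.5$ for $P_c\le P\le60$. On compact ranges of $P$ the isolated pair persists for small $K$.

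The growth and the phase accumulated in one cycle are $S/\eta$ and $\Phi/\eta$, where

$$S(x,a)=\eta\oint r\,dt,\qquad \Phi(x,a)=\eta\oint\omega\,dt ,$$

and $\omega=0$ for real roots. Let $a_*$ be the least amplitude at which $S$ vanishes for some $x_*>0$. We locate this point at $B=0$.

For the sinusoid take $a=19$ and $x=2$, so that $P\le10-38\cos v$. Since $F\le3s+1.2s^2$ for $s\ge0$, we have $r(-28)>3.7$ and $r(-9)>1.7$. Concavity gives $\int_0^{\pi/3}r\,dv>2.8$. The loss on the rest of the half cycle is below $1.5(\pi-1.3)<2.8$. Therefore $a_*<19$, and $P\le780<2m_1^2$ for all $a\le19$ and $x\le a-G+1$.

For the pulsed drive in the limit $d,w\to0$,

$$S/2\pi=\tfrac13x(a-G-x)+r(xa).$$

Taking $x=(a-G)/2$ shows that $a_*-G\le\sqrt{18}$, so the bound on $P$ holds here too.

At $(x_*,a_*)$ the function $P(t)$ must be negative somewhere. It must also exceed $P_c$ somewhere, since otherwise $r\le-P/3$ would give $S\le-2\pi x(G+x)/3$. It therefore crosses $P_c$ twice with nonzero slope, and $S$ and $\Phi$ are smooth. We have $S_x=0$ at this point, and the identities

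$$x\,\partial_xP=P+dx^2,\qquad a\,\partial_aP=x\,\partial_xP-dx(G+2x)$$

give $\Phi_x>0$ and $S_a>0$.

For the pulsed drive we shall need the ratio $\epsilon=(a_*-G-x_*)/x_*$. The condition $S_x=0$ gives $\epsilon>1$. The condition $S=0$ with $|r|>1.2$ gives $\epsilon/(1+\epsilon)^2>1/5$. Hence

$$1<\epsilon<3 .\tag{6}$$

For almost every $G$, the point $x_*$ is unique and $S_{xx}<0$. To see this, note that $S$ depends only on $\alpha=x(G+x-a)$ and $\beta=xa$, and decreases strictly with $\alpha$. If $\alpha_c(\beta)$ is its zero, the threshold condition reads

$$G=a\max_\beta\,[\phi(\beta)-\beta/a^2],\qquad \phi=1+\alpha_c/\beta .$$

The maximum is convex in $a^{-2}$, so the maximizer is unique except at countably many values. It is degenerate only if $a^{-2}$ is a critical value of $\phi'$, and these values form a null set by Sard's theorem. The map from $a^{-2}$ to $G$ is locally Lipschitz, so the exceptional $G$ form a null set as well. For all other $G$, uniqueness, nondegeneracy and the strict inequalities above persist for small $B$, $d$ and $w$. From now on $S$ and $\Phi$ refer to the actual parameters.

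Next we exclude instability away from $(x_*,a_*)$, for amplitudes up to slightly above $a_*$. There are three ranges.

(i) For $x\ge a-G+1$ we have $P>0$. Since $|p'|\le C\sqrt p$, we also have $|\dot P|/P\le C'\eta/\sqrt d$. The quantity $E=\zeta^2+\|\psi\|^2/P$ obeys

$$\dot E=-2\langle\psi,\mathsf A\psi\rangle/P-\dot P\|\psi\|^2/P^2 .$$

It decreases for $\eta\le c\sqrt d$, so all Floquet multipliers lie inside the unit circle.

(ii) For small $x$ we have $P=O(x)$. For a suitable $C$ the cone $\|\psi\|\le Cx|\zeta|$ is invariant, and solutions that stay outside it decay viscously. Inside it, $\tilde\zeta=\zeta+\langle e,\mathsf A^{-1}\psi\rangle$ equals $\zeta[1+O(x)]$ and satisfies $\dot{\tilde\zeta}=-\langle e,\mathsf A^{-1}e\rangle P\zeta$. In one cycle $\ln|\tilde\zeta|$ changes by $-2\pi\langle e,\mathsf A^{-1}e\rangle x[G+O(x)]/\eta<0$.

(iii) On the remaining compact set, $S$ has a negative upper bound. Freezing $P$ on long subintervals of the pulse bounds the growth per cycle by $\exp\{[S+o(1)]/\eta\}$. The pause has constant coefficients and contributes only a bounded prefactor.

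Near $(x_*,a_*)$ we use two standard results. The first is the adiabatic expansion [12]. If a smooth family of generators $\mathcal L(v)$ with fixed domain has an isolated spectral projection $\Pi(v)$, then for every $N$ there are projections $\Pi_N=\Pi+O(\eta)$ with $\eta\Pi_N'-[\mathcal L,\Pi_N]=O(\eta^N)$. This splits off the two leading modes $s_{1,2}$ during the pulse, and the remaining modes are more strongly damped. No eigenvector has $\zeta=0$, so the $2\times2$ block reduces to a scalar equation

$$\eta^2U''+Q(v,\eta)U=0,\qquad Q(v,0)=-(s_1-s_2)^2/4 ,$$

in which $Q$ has two simple zeros.

The second result is the Airy connection formula [13]. A solution that grows toward the interval $Q>0$ leaves it as the growing WKB solution multiplied by $2\cos[\eta^{-1}\!\int\!\sqrt Q\,dv+O(\eta)]$. Its amplitude and phase have uniform expansions to all orders in $\eta$.

The propagators of the split system are bounded by $\eta^{-C}\exp\int r\,dt$, with $C$ independent of $N$. By Duhamel's formula, the neglected coupling therefore stays below any prescribed power of $\eta$. The pause is an exact semigroup. The monodromy operator is thus

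$$2e^{S_\eta/\eta}\,[\cos(\Phi_\eta/\eta)\,\mathsf R+O(\eta^N)].\tag{7}$$

Here $\mathsf R$ is a bounded projection of rank one. The functions $S_\eta=S+O(\eta)$ and $\Phi_\eta=\Phi+O(\eta)$ are polynomials in $\eta$ with smooth coefficients. Each parameter derivative costs only a fixed power of $\eta$, so by interpolation (7) may be differentiated.

The envelope $S_\eta=-\eta\ln2$ has a nondegenerate minimum $(x_\eta,a_\eta)$. At this minimum the phase $\Phi_\eta/\eta$ equals $\Theta=\Phi_*/\eta+\theta_0+O(\eta)$, with $\Phi_*=\Phi(x_*,a_*)$. The $n$th resonance tongue lies at $x-x_\eta\simeq\eta(n\pi-\Theta)/\Phi_x$. Its leading multiplier is simple and real, of the form $(-1)^ne^{\mu_n}$. Expanding (7) for $a-a_\eta=O(\eta^2)$ and $\Theta-n\pi=O(1)$ gives

$$\mu_n=S_a\frac{a-a_\eta}{\eta}-\eta\,\frac{|S_{xx}|}{2\Phi_x^2}(\Theta-n\pi)^2+O(\eta^2).\tag{8}$$

More distant tongues lie higher, because the envelope rises and $|\cos|\le1$. The first tongue to become unstable is therefore the one with $n$ nearest to $\Theta/\pi$. The thresholds of tongues $n$ and $n+1$ are continuous in $\eta$ and exchange their order at $\Theta=(n+\frac12)\pi+O(\eta)$. This proves (4).

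We now turn to the patterns under the pulsed drive. At fixed $G$ and $w$, thinning the layer of a given liquid gives $d\propto h^5$ and $B\propto h^2$. We work in the range

$$d^{3/2}\ll\eta\ll d^{1/2},\tag{9}$$

which contains the bicritical points with $d^{-1/2}\ll n\ll d^{-3/2}$.

Take any finite set of critical waves, no two of which become parallel in this limit. Let $A_j$ be their amplitudes at the end of the pause, with the sign alternation of the subharmonic waves removed. We shall find that their change per drive period is

$$\delta A_j=\mu_jA_j+q\,\bar A_l\bar A_m-\beta_0\Big[|A_j|^2+\sum_{i\ne j}b(\theta_{ij})|A_i|^2\Big]A_j .\tag{10}$$

The quadratic term requires $\mathbf k_j+\mathbf k_l+\mathbf k_m=0$ and an even number of subharmonic members in the triad [14]. With $Y=4\cos^2\theta$ and $\chi=(3-\epsilon)^2$, the coefficients are

$$q=-\frac{33}{5}\,\Gamma\!\left(\tfrac53\right)\Big(\frac{x_*a_*p_2\eta^2}{9}\Big)^{1/3},\qquad \beta_0=\frac{27}{2(6-\epsilon)},\qquad b(\theta)=\frac{(9-\chi)\,Y(Y+2)}{3[(Y+2)^2-\chi Y]} .\tag{11}$$

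The corrections are of order $\eta^{1/3}$, $d\eta^{-2/3}$ and $B$, relative to $q$ and $\beta_0$.

Put $\gamma=|q|/\sqrt{\beta_0}$ and consider growth rates of order $\gamma^2\propto\eta^{4/3}$. By (8), at most one subharmonic (S) and one harmonic (H) tongue are then active. Their offset $\Delta=\mu_S-\mu_H$ is set by the frequency and changes sign at every $\eta_n$. The same phase diagram appears at each bicritical point. In the table, "ground state" means the absolute minimum of the Lyapunov functional of (10).

| Region | Range | Pattern |
|---|---|---|
| I | well below threshold | flat surface |
| II | $\Delta>\frac43\gamma^2$, $\mu_S>0$ | subharmonic squares (ground state) |
| III | $0<\Delta<\gamma^2$, $\mu_S$ just above 0 | mixed S–H triad (stable, lower than squares) |
| IV | $\Delta<0$, $-\frac2{27}\gamma^2<\mu_H<\frac{17+7\sqrt7}{27}\gamma^2$ | harmonic hexagons (ground state) |
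| V | $\Delta<0$, $\mu_H>\frac{17+7\sqrt7}{27}\gamma^2$ | harmonic squares (ground state) |

The coefficients can be calculated because only one stage of the cycle contributes to them. Let $t=0$ mark the start of a pulse. Define $\Lambda_y(t)=\int_0^tr\,dt$ for the wavenumber $\sqrt y\,k_*$, and $\Lambda=\Lambda_1$. The critical mode has the envelope $e^\Lambda$, which peaks at $t\simeq0$, and its adjoint has the envelope $e^{-\Lambda}$. The solvability integrals [8,9] therefore carry the weight $e^\Lambda$ at second order. At third order they carry $e^{2\Lambda}$ or

$$\exp[2\Lambda(t')-\Lambda_y(t')+\Lambda_y(t)],\qquad 0<y\le4 .$$

The last weight belongs to a second-order mode that is generated at $t'$ and acts back at $t>t'$.

In the pause, $2\Lambda-\Lambda_y$ increases, by (14) below. On the plateau it decreases, since $x_*a_*<16$ and (5) give $|r(yx_*a_*)|<2.4<2|r(x_*a_*)|$. On the flanks it also decreases if $y$ is below some $y_0>1$, by the monotonicity and continuity of $r$. For $y>y_0$ it gains at most $O(w/\eta)$ there. For small $w$ this gain is outweighed by the loss $|S(yx_*,a_*)|/\eta$ that the mode suffers before the next peak. For fixed $y\ne1$, all weights are thus exponentially small unless $t$ and $t'$ are near the same peak.

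Near the peak the flow is creeping, with growth rate $\lambda=\dot\Lambda=-P/3$. In the pause $\lambda=\epsilon\kappa$, where $\kappa=dx_*^2/3$ is the capillary relaxation rate. At the foot of the pulse

$$\Lambda=-(t/t_1)^3,\qquad t_1=(9/x_*a_*p_2\eta^2)^{1/3}.$$

Condition (9) ensures $1\ll t_1\ll1/\kappa$. To leading order, the pulse levels the surface too slowly for inertia to matter and too quickly for capillarity to matter. In units $k_*=1$, the Navier–Stokes equations reduce to the lubrication equation [15]

$$\partial_t\zeta=\nabla\cdot[(1+\zeta)^3\nabla\varphi],\qquad \varphi=-\lambda\zeta-\kappa(\nabla^2+1)\zeta .\tag{12}$$

The linear rates are $\lambda_y=y\lambda-\kappa y(y-1)$.

Start from $\zeta_1=e^\Lambda\sum_j(A_je^{i\mathbf k_j\cdot\mathbf r}+\text{c.c.})$ and $\varphi_1=-\lambda\zeta_1$. At second order, $\dot\zeta_2=\nabla^2\varphi_2-\frac32\lambda\nabla^2\zeta_1^2$. The component of $\zeta_2$ at $\mathbf k_j+\mathbf k_l$ is $3A_jA_lZ_y$ with $y=2+2\cos\theta_{jl}$, and the component at $2\mathbf k_j$ is $\frac32A_j^2Z_4$, where

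$$\dot Z_y=\lambda_yZ_y+y\lambda e^{2\Lambda}.\tag{13}$$

At third order we must project $3\nabla\cdot(\zeta_1\nabla\varphi_2+\zeta_1^2\nabla\varphi_1+\zeta_2\nabla\varphi_1)$ on $\mathbf k_j$, multiply by $e^{-\Lambda}$ and integrate over time. The first two terms drop out, because $\lambda e^{2\Lambda}$ and, by the second-order equation, $\varphi_2$ are total time derivatives. With $J(y)=\int\lambda Z_y\,dt$, the third term gives

$$\beta_0=\tfrac92J(4),\qquad \beta_0b(\theta)=9\cos\theta\,[J(2+2\cos\theta)-J(2-2\cos\theta)].$$

In the pause,

$$2\lambda-\lambda_y=\kappa D,\qquad D=y(y-1)-\epsilon(y-2),\tag{14}$$

and $D>0$ by (6). Hence $Z_y=(y\epsilon/D)e^{2\Lambda}$, which contributes $y\epsilon/2D$ to $J$. During the leveling $\lambda_y=y\lambda$, and integrating (13) gives the contribution $\frac12-\epsilon/D$. The sum is

$$J(y)=\frac{y(y-1)}{2D},$$

which yields $\beta_0$ and $b(\theta)$ in (11).

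The quadratic coefficient is caused by inertia alone. Take $\zeta=\xi(t)\Psi$ with $\Psi=\sum_{j=1}^3\cos\mathbf k_j\cdot\mathbf r$ on a resonant triad. To second order in $\xi$, the spatial harmonics do not act back. Testing the momentum equation with the creeping flow that changes $\xi$ gives

$$\mathcal R\dot\xi+\mathcal M\ddot\xi+\tfrac12\mathcal M'\dot\xi^2=\lambda\xi .\tag{15}$$

There is no $\xi^2$ term on the right at any $B$, because the gravitational and capillary energies are even in $\zeta$. For small $B$ the flow has a parabolic profile and a flux proportional to $\nabla\Psi$. The friction $\mathcal R$ and the mass $\mathcal M$ are then the averages of $(1+\xi\Psi)^{-3}$ and $\frac25(1+\xi\Psi)^{-1}$ with weight $|\nabla\Psi|^2$. The weighted average of $\Psi$ is $\frac12$, so

$$\mathcal R=1-\tfrac32\xi,\qquad \mathcal M=\tfrac25(1-\tfrac12\xi).$$

Divide (15) by $\xi$ and integrate through the peak. The first term is an exact differential and leaves no nonlinear effect. In the inertial terms, integrate by parts and use $\dot\xi\simeq\lambda\xi/\mathcal R$. They lower $\ln|\xi|$ by

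$$\int\lambda^2\,\frac{\mathcal M-\xi\mathcal M'/2}{\mathcal R^2}\,dt=\frac25\int\lambda^2\Big(1+\frac{11}4\xi\Big)dt .$$

The part independent of $\xi$ is already contained in $\mu$. With $\xi=2Ae^\Lambda$, the rest gives

$$q=-\frac{11}5\int\lambda^2e^\Lambda dt ,\tag{16}$$

and inserting $\Lambda=-(t/t_1)^3$ yields the value in (11).

Equation (16) also applies to the sinusoid. There it gives $q\simeq-\frac{11}5(2\pi\dot P/3)^{1/2}$, with $\dot P$ taken where $P$ turns positive. For this drive too, the coupling that favors hexagons is thus nonzero in every sufficiently high harmonic window.

It remains to consider second-order modes with $y$ close to 1, which survive into later cycles. Their couplings are smooth in $y$ and equal $q$ at $y=1$, so they are $O(|y-1|+|q|)$. By (7), for $|y-1|\gtrsim\eta$ their response is enhanced at most by a factor of order $\eta/(y-1)^2$. They therefore change the cubic coefficients by $O(\eta+q^2/\eta)=O(\eta^{1/3})$. The only exception is an almost critical harmonic tongue, and its modes are retained in (10).

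We can now derive the phase diagram. Rescale $A_j\to-A_j/\sqrt{\beta_0}$, and put $I_j=|A_j|^2$, $R=\sum I_j$ and $b_{jj}=1$. Equation (10) is then the gradient system $\delta A_j=-\partial V/\partial\bar A_j$, with

$$V=-\sum_j\mu_jI_j-2\gamma\sum_{\rm triads}\mathrm{Re}(A_1A_2A_3)+\tfrac12\sum_{j,l}b_{jl}I_jI_l .$$

Equation (11) gives $b(90^\circ)=0$, $b(60^\circ)=1$, and, since $\chi<4$,

$$b(\theta)-2\cos^2\theta=\frac{Y(4-Y)(3Y+6-\chi)}{6[(Y+2)^2-\chi Y]}\ge0 .\tag{17}$$

Comparing a coupling function with a positive definite kernel is an idea from the theory of spherical codes [16]. Here it lets us treat all planforms at once, including quasiperiodic ones.

On the harmonic side, $\Delta<0$, replacing every $\mu_j$ by $\mu_H$ can only lower $V$. Group the waves into triads $T$, allowing zero amplitudes. Let $R_T$ be the intensity of a triad and $\theta_j$ the direction of $\mathbf k_j$. Define

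$$N_T=\sum_{j\in T}I_je^{2i\theta_j},\qquad u_T=|N_T|^2/R_T^2,\qquad u=\sum_T u_TR_T/R .$$

Within a triad, $3(I_1I_2+I_2I_3+I_3I_1)=(1-u_T)R_T^2$. Newton's inequality then gives $\sqrt{I_1I_2I_3}\le(1-u_T)(R_T/3)^{3/2}$. The sum over all triads is at most $(1-u)(R/3)^{3/2}$.

For the quartic term, (17) and $b(60^\circ)=1$ give

$$\sum_{j,l}b_{jl}I_jI_l\ge R^2+\Big|\sum_T N_T\Big|^2-\sum_T|N_T|^2 .$$

Let $L=\sum|N_T|$, and let $N$ be the largest $|N_T|$. If $N\le L/2$, then $\sum|N_T|^2\le L^2/2$. Otherwise the last two terms are at least $(2N-L)^2-N^2-(L-N)^2=-2N(L-N)$. In both cases they are at least $-L^2/2$. The Cauchy–Schwarz inequality gives $L^2\le uR^2$. Altogether,

$$V\ge(1-u)\Big[-\mu_HR+\tfrac12R^2-2\gamma(R/3)^{3/2}\Big]+u\Big[-\mu_HR+\tfrac14R^2\Big].\tag{18}$$

The two brackets are the potentials of a hexagonal and of a square pattern of intensity $R$. The ground state is therefore flat, hexagonal or square.

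A hexagon of amplitude $A$ has $\mu_H=3A^2-\gamma A$ and $V=\gamma A^3-\frac92A^4$. A square has $V=-\mu_H^2$. The hexagon undercuts the flat state at $A=2\gamma/9$ and is undercut by the square at $A=(5+\sqrt7)\gamma/9$. These are the boundaries of regions IV and V. The same order of harmonic patterns was observed next to the first bicritical point [6].

On the subharmonic side every resonant triad has a harmonic member, say $A_3$, and

$$2\gamma|A_1A_2A_3|\le\Delta I_3+(\gamma^2/\Delta)I_1I_2 .$$

Thus $V$ is bounded below by a functional without cubic terms, in which all growth rates equal $\mu_S$ and $b_{12}$ is reduced to $1-\gamma^2/\Delta$. For $\Delta>\frac43\gamma^2$ this still exceeds $\cos^260^\circ$. Then $b_{jl}\ge\cos^2\theta_{jl}$ for all $j$ and $l$, and

$$V\ge-\mu_SR+\tfrac14R^2+\tfrac14\Big|\sum_j I_je^{2i\theta_j}\Big|^2 .$$

Equality at the minimum requires two perpendicular subharmonic waves of equal amplitude. This is region II.

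Closer to the bicritical point, two subharmonic waves of amplitude $A_S$ lock to one harmonic wave of amplitude $A_H>0$. The stationary solution is

$$A_S^2=A_H(A_H+\Delta/\gamma),\qquad \mu_S=3A_H^2+(2\Delta/\gamma-\gamma)A_H .\tag{19}$$

Perturbations of $A_1-A_2$ decay at the rate $2\gamma A_H$, and the sum of the three phases also relaxes. The remaining $2\times2$ Jacobian has negative trace and determinant $2\gamma A_S^2\,d\mu_S/dA_H$. By (17), a wave in any other direction grows at a rate of at most $A_H(\Delta/\gamma-\gamma)$. For $0<\Delta<\gamma^2$, the rising branch of (19) is therefore stable, apart from translations.

This branch also lies below the squares at onset. For $\frac12\gamma^2<\Delta<\gamma^2$ it bifurcates forward, and its potential differs from that of the squares by

$$2A_H^2(\Delta-\gamma^2)(\Delta-\tfrac12\gamma^2)/\gamma^2<0$$

to leading order in $A_H$. For smaller $\Delta$ it bifurcates backward, and at $\mu_S=0$ it already has $V=A_H^2(2\Delta-\gamma^2)/6<0$. This is region III. By (8), it occupies a fraction of order $\eta^{1/3}$ of each subharmonic window. We have not determined the absolute minimum in the strip $0<\Delta\le\frac43\gamma^2$.

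In summary, a sufficiently thin layer changes between subharmonic and harmonic onset infinitely often, at drive periods that become equally spaced. Under a pulsed drive of fixed shape, lowering the frequency repeats the sequence of squares, mixed phase and hexagons, alternately forward and in reverse, throughout the range (9). The preference for squares arises from the viscous flow around the peak of each cycle, and the preference for hexagons from its inertial correction.

Several questions remain open. We have not examined long-wave modulations of the patterns. For the sinusoid we have obtained the cascade and the quadratic coupling, but not the cubic coefficients. The theorem gives no explicit bound on $B$, so we do not claim that it covers the sample of Ref. [5], which has $G\simeq2.8$ and $B\simeq0.22$. Low frequencies also require a long shaker stroke, so an experiment will reach only early members of the cascade, where (11) is no more than a guide.

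The intermediate phase can be compared with the crystallographic picture of Ref. [5]. At the first bicritical point the two wavenumbers differ by a factor of about 1.6, which permits the observed $\sqrt2\times\sqrt2$ and $\sqrt3\times\sqrt3$ superlattices. Higher in the cascade their relative difference shrinks to $\pi\eta/(2x_*\Phi_x)$, and these commensurations are no longer available. The mixed phase instead has a slightly distorted hexagonal lattice with the centered rectangular symmetry $c2mm$, a subgroup type shared by the square and hexagonal plane groups. Each drive period shifts it by half a lattice vector. The step from squares to this phase is discontinuous, like a reconstructive transition. Within the phase, $A_H/A_S$ rises continuously to 1 as $\Delta\to0$. The surface then shows, to leading order, regular hexagons that hop between two positions, and beyond the bicritical point the hopping stops.

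---

[1] M. Faraday, Philos. Trans. R. Soc. London **121**, 299 (1831).

[2] K. Kumar, Proc. R. Soc. London A **452**, 1113 (1996).

[3] E. Cerda and E. Tirapegui, Phys. Rev. Lett. **78**, 859 (1997); J. Fluid Mech. **368**, 195 (1998).

[4] C. Huepe, Y. Ding, P. Umbanhowar and M. Silber, Phys. Rev. E **73**, 016310 (2006).

[5] C. Wagner, H. W. Müller and K. Knorr, Phys. Rev. E **62**, R33 (2000); arXiv:patt-sol/9911001.

[6] C. Wagner, H. W. Müller and K. Knorr, Phys. Rev. E **68**, 066204 (2003); arXiv:nlin/0107018.

[7] N. O. Rojas, M. Argentina, E. Cerda and E. Tirapegui, Phys. Rev. Lett. **104**, 187801 (2010); Eur. Phys. J. D **62**, 25 (2011).

[8] P. Chen and J. Viñals, Phys. Rev. E **60**, 559 (1999).

[9] A. C. Skeldon and G. Guidoboni, SIAM J. Appl. Math. **67**, 1064 (2007).

[10] A. Catllá, J. Porter and M. Silber, Phys. Rev. E **72**, 056212 (2005).

[11] K. Kumar and L. S. Tuckerman, J. Fluid Mech. **279**, 49 (1994).

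[12] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993); A. Joye, Commun. Math. Phys. **275**, 139 (2007).

[13] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974), Chaps. 11 and 13.

[14] M. Silber and A. C. Skeldon, Phys. Rev. E **59**, 5446 (1999).

[15] A. Oron, S. H. Davis and S. G. Bankoff, Rev. Mod. Phys. **69**, 931 (1997).

[16] P. Delsarte, J. M. Goethals and J. J. Seidel, Geom. Dedicata **6**, 363 (1977).
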